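\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mU}{\mathsf{U}}
\newcommand{\mV}{\mathsf{V}}
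\newcommand{\mE}{\mathsf{E}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\Wh}{W_{\mathrm h}}

\title{Soliton resolution and breathers for the\\ spin non-chiral intermediate long-wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove soliton resolution for the spin non-chiral intermediate long-wave (sncILW) equation on the real line, for all Hermitian Schwartz initial data and all matrix sizes. Every such solution is global and bounded in each Sobolev space uniformly in time. For large times it is a finite sum of localized waves and a remainder which tends to zero uniformly. The localized waves are in general not the known Calogero-Moser solitons. They belong to a larger explicit family of breathers, which has the solitons on its boundary. The key is a Lax operator with two conserved structures: a Hermitian form with finitely many negative squares, and an exponentially weighted Hilbert norm.
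\end{abstract}

\section{Introduction}
The spin non-chiral intermediate long-wave (sncILW) equation was introduced by Berntson, Langmann, and Lenells \cite{BLLspin} as a matrix version of their non-chiral ILW equation \cite{BLL20}. They found multi-soliton solutions governed by spin Calogero-Moser (sCM) systems, first on the real line \cite{BLLspin} and then in the periodic case \cite{BLLell}. They also conjectured that the equation is integrable and asked for its inverse scattering theory. Behind these questions is a more basic one: what does an arbitrary solution do, and does it decompose into the known solitons? We answer this question for Schwartz data on the real line. Every solution decomposes, but into a larger family of waves.

For the scalar equation, a Lax pair, a Hirota form, and conservation laws were found in \cite{BLLscalar}. We know of no earlier result on the long-time behavior of general solutions, even for small scalar data. More is known in the deep-water limit. G\'erard found a Lax pair for the spin Benjamin-Ono (BO) equation and proved its global well-posedness \cite{Gspin}. Soliton resolution for the scalar BO equation was recently proved by Gassot, G\'erard, and Miller \cite{GGM}, using the explicit formula of \cite{Gexplicit}. These works rely on a conserved $L^2$ norm and a semibounded self-adjoint Lax operator. For the sncILW equation, the conserved momentum is indefinite and the relevant eigenvalues are not real.

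\subsection{The sncILW equation on the real line}
Fix $\delta>0$ and an integer $d\geq1$, and put $\nu\coloneqq\pi/2\delta$. The sncILW equation for Hermitian $d\times d$ matrices $\mU(x,t)$ and $\mV(x,t)$ is
\begin{equation}\label{eq:sncILW}
\begin{aligned}
\mU_t&+\{\mU,\mU_x\}+T\mU_{xx}+\tT\mV_{xx}+\ii[\mU,T\mU_x+\tT\mV_x]=0,\\
\mV_t&-\{\mV,\mV_x\}-T\mV_{xx}-\tT\mU_{xx}+\ii[\mV,T\mV_x+\tT\mU_x]=0,
\end{aligned}
\end{equation}
where $T$ and $\tT$ have the symbols $\ii\coth\delta k$ and $\ii/\sinh\delta k$.

We regard this as a single equation on the boundary $\Gamma=\Gamma_0\cup\Gamma_1$ of the strip $\Sigma\coloneqq\{0<\im z<\delta\}$, where $\Gamma_0=\R$ and $\Gamma_1=\R+\ii\delta$. A function $\phi$ on $\Gamma$ is a pair $(\phi_0,\phi_1)$ of functions of $x$. With $W\coloneqq(\mU^{\top},-\mV^{\top})$, the system \eqref{eq:sncILW} becomes
\begin{equation}\label{eq:W}
W_t=\partial_x(\Lambda W-W^2)-\ii[W,\Lambda W],\qquad
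\hat\Lambda(k)=\frac{k}{\sinh\delta k}\begin{pmatrix}\cosh\delta k&-1\\1&-\cosh\delta k\end{pmatrix}.
\end{equation}
The multiplier $\Lambda$ acts as $-\partial_y$ on the harmonic extension to $\Sigma$.

\subsection{Main result}
The elementary waves are given by $W=\Wh+\Wh^\dag$ on $\Gamma$, where
\begin{equation}\label{eq:breather}
\Wh(z,t)=\frac{E\,(b-\ee^{-\ii\eta}c)\,c^\dag}{\omega\,\ee^{-\ii\xi}-c^\dag b+\frac{E}{2\ii\kappa}\ee^{-\ii\eta}},\qquad \xi=Ez+E^2t,\quad \eta=\bar Ez+\bar E^2t.
\end{equation}
Here $E=k+\ii\kappa$ with $0<\kappa\leq\nu$, $b,c\in\C^d$ with $|c|=1$, and $\omega\in\C$ satisfies
\begin{equation}\label{eq:omega}
2\re\omega=2\re(\omega\ee^{2\delta E})=|b|^2.
\end{equation}
If $\kappa<\nu$, then $b\neq0$ is arbitrary and \eqref{eq:omega} determines $\omega$. If $\kappa=\nu$, then $b=0$ and $\omega$ is any negative multiple of $\ii$. We call these solutions \emph{breathers}.

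Our main result, Theorem~\ref{thm:main}, says the following about any Hermitian Schwartz datum.
\begin{enumerate}
\item[(i)] The solution is global, and each of its Sobolev norms is bounded in time.
\item[(ii)] The datum determines finitely many conserved eigenvalues $E_1,\dots,E_N$ with $0<\im E_j\leq\nu$.
\item[(iii)] If their real parts are distinct, then as $t\to\infty$ the solution is a sum of $N$ breathers, with eigenvalues $E_j$ and velocities $-2\re E_j$, up to a uniformly small error. Eigenvalues with equal real parts may combine into explicit multi-breathers.
\end{enumerate}

We add four comments.
\begin{enumerate}
\item The wave \eqref{eq:breather} is exponentially localized and travels with velocity $-2k$. In the moving frame it has period $2\pi/|E|^2$. For $\kappa=\nu$ it reduces to $\Wh=\ii\nu\, cc^\dag(\coth\nu(z+2kt-a)-1)$ for some $a\in\C$, which is the sCM soliton of \cite{BLLspin}. The solutions with $\kappa<\nu$ appear to be new, also for $d=1$.
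\item The number $N$ is at least the number of positive eigenvalues of $\int(\mU+\mV)\dd x$. Hence there are arbitrarily small data which never disperse.
\item Statement (i) does not come from a coercive conservation law. For $d=1$, take $\Wh=\ii F'/F$ with $F=(z-\ii\delta/2)^2+\delta^2/2+2\ii t$. Then $\re((\ii F_t-F'')\bar F)+|F'|^2=0$ on $\Gamma$, which is the Hirota form of \eqref{eq:W}. This nonzero solution tends to $0$ in every $H^m$ as $t\to\pm\infty$, so no continuous conserved quantity distinguishes it from $0$.
\item We do not obtain a decay rate for the remainder, and the positions and internal parameters of the breathers are allowed to be modulated in time. The periodic problem is not treated.
\end{enumerate}

\subsection{Plan of the paper}
Section~\ref{sec:results} contains the precise statements. The Lax pair is derived in Section~\ref{sec:lax}, and its spectral theory is developed in Section~\ref{sec:spectral}. We prove uniform bounds in Section~\ref{sec:bounds} and identify the limits of a solution in moving frames in Section~\ref{sec:limits}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the breathers are constructed in Section~\ref{sec:breathers}. Two lemmas are proved in Appendix~\ref{app}.

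\subsection{Notation}
We write $D=-\ii\partial_x$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\oint\phi=\int(\phi_0-\phi_1)\dd x$. The identity matrix is $1$, and $\dag$ is Hermitian conjugation. For a polynomial $q$ we put $\bar q(E)=\overline{q(\bar E)}$. The \emph{midline} is $\R+\ii\delta/2$.

A function on $\Gamma$ is called (anti)holomorphic if it is the boundary value of a bounded (anti)holomorphic function on $\Sigma$. Let $\cT$ be the algebra of smooth $\phi$ for which $\phi_0'$, $\phi_1'$, and $\phi_0-\phi_1$ are Schwartz. Let $\cD$ be the space of its $\C^d$-valued holomorphic elements, and let $\cD_\pm$ be the subspace of those vanishing at $\pm\infty$. Matrices are treated column by column, and a scalar function is identified with its product with $1$. We put $\Dir(f)=2\iint_\Sigma|f'|^2$.

\section{Results}\label{sec:results}
The holomorphic part of a Schwartz function $\phi$ on $\Gamma$, normalized to vanish at $\pm\infty$, is
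\begin{equation}\label{eq:Pi}
(\Pi_\pm\phi)(w)\coloneqq\frac1{4\ii\delta}\oint\big(\coth\nu(z-w)\pm1\big)\phi(z),\qquad w\in\Sigma.
\end{equation}
For a Hermitian Schwartz function $W$ we put $\Wh\coloneqq\Pi_+W$, so that $W=\Wh+\Wh^\dag$. On $\cD$ we define two operators and a Hermitian form,
\begin{equation}\label{eq:LQ}
\begin{split}
L_\pm f&\coloneqq Df-\Pi_\pm(Wf),\\
Q(f,g)&\coloneqq\oint g^\dag(D-W)f=2\iint_\Sigma g'^\dag f'-\oint g^\dag Wf,
\end{split}
\end{equation}
and we write $Q(f)=Q(f,f)$. Let $N$ be the number of negative squares of $Q$, that is, the largest dimension of a subspace on which $Q$ is negative definite. The \emph{eigenvalues of $W$} are the eigenvalues of $L_+$ on $\cD_+$, counted with algebraic multiplicity.

We call $W$ a \emph{multi-breather of degree $n$} if the columns of $L_+^j1$, $j\geq1$, span a space of finite dimension $n$. Multi-breathers are ratios of exponential polynomials.

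\begin{proposition}\label{prop:breathers}
A multi-breather of degree $n$ has $n$ eigenvalues and satisfies $\Wh=YZ^{-1}\mC$. Here $\mC$ is a constant $n\times d$ matrix, and
\begin{equation}\label{eq:linear}
\begin{gathered}
DZ=-\mE Z-\mC Y,\qquad DY=\mC^\dag J,\qquad DJ=-\mE^\dag J,\\
J^\dag Z+Z^\dag J=Y^\dag Y\quad\text{on }\Gamma,
\end{gathered}
\end{equation}
for a constant $n\times n$ matrix $\mE$ with the same eigenvalues as $W$. The multi-breathers of degree one are exactly the functions \eqref{eq:breather} at a fixed time, and \eqref{eq:breather} solves \eqref{eq:W}.
\end{proposition}

\begin{theorem}[Soliton resolution]\label{thm:main}
Let $W(0)$ be a Hermitian Schwartz function on $\Gamma$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:W} has a unique global solution in the Schwartz class, and $\sup_{t}\|W(t)\|_{H^m}<\infty$ for every $m$.
\item[(ii)] The number $N$ is finite, and $W(t)$ has exactly $N$ eigenvalues $E_1,\dots,E_N$. They are independent of $t$ and satisfy $0<\im E_j\leq\nu$.
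\item[(iii)] Every sequence $t_n\to+\infty$ has a subsequence for which there are nonzero multi-breathers $B^1,\dots,B^M$ and points $x_n^i\in\R$, with $|x_n^i-x_n^l|\to\infty$ for $i\neq l$, such that
\begin{equation}\label{eq:resolution}
\Big\|\partial_x^m\Big(W(t_n)-\sum_{i=1}^MB^i(\cdot-x_n^i)\Big)\Big\|_{L^\infty}\to0\qquad(m=0,1,\dots).
\end{equation}
The eigenvalues of $B^1,\dots,B^M$, taken together, are exactly $E_1,\dots,E_N$. All eigenvalues of $B^i$ have the same real part $k_i$, and $x_n^i/t_n\to-2k_i$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
We have $\|W(t)\|_{L^\infty}\to0$ as $t\to+\infty$ if and only if $Q\geq0$ at $t=0$. If the numbers $\re E_j$ are distinct, there are functions $B_j(t)$ of the form \eqref{eq:breather}, with $E=E_j$ and time-dependent $b,c,\omega$, such that
\[
\Big\|W(t)-\sum_{j=1}^NB_j(t)\Big\|_{L^\infty}\to0\qquad(t\to+\infty),
\]
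and $|B_j(t)|$ attains its maximum at a point $-2t\re E_j+o(t)$.
\end{corollary}

The following remarks describe the scope of the theorem and the origin of the methods.
\begin{enumerate}
\item No smallness or genericity is assumed, and \eqref{eq:resolution} is uniform on the whole line. The limit $t\to-\infty$ follows from the symmetry $W(x,t)\mapsto W(-x,-t)^\top$.
\item The Lax pair in Section~\ref{sec:lax} combines a matrix form of the scalar pair of \cite{BLLscalar} with G\'erard's Toeplitz formulation \cite{Gspin}.
\item For (i), we replace coercivity by Pontryagin's theorem on indefinite forms \cite{AI}. A rescaling argument then excludes concentration. That step is in the spirit of the work of Bahouri and Perelman \cite{BP} on the derivative nonlinear Schr\"odinger equation.
\item For (iii), we show that limit points are reflectionless. This point of view goes back to Remling \cite{Remling} for shifts of Jacobi matrices and to Kotani \cite{Kotani} for the KdV flow. Our argument is different: it interpolates between the two conserved structures by the three lines theorem.
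\end{enumerate}

\section{From the sncILW equation to a Lax pair}\label{sec:lax}

\subsection{Basic identities}
Away from $k=0$, the operators $\Pi_\pm$ have the symbol
\[
\hat\Pi(k)=\frac1{2\sinh\delta k}\begin{pmatrix}\ee^{\delta k}&-1\\1&-\ee^{-\delta k}\end{pmatrix}.
\]
With $n(k)\coloneqq(1+\ee^{-\delta k})^{-1}$, we have
\begin{equation}\label{eq:Pi0}
(\Pi_+\phi)_0(x)=n(D)\phi_0(x)+\frac{\ii}{4\delta}\int\big(\tanh\nu(x-x')-1\big)(\phi_0-\phi_1)(x')\dd x'.
\end{equation}
The same holds on $\Gamma_1$ with first term $(1-n(D))\phi_1$. These formulas split any $\phi\in\cT$ into a holomorphic and an antiholomorphic element of $\cT$. The splitting is unique up to constants.

Put $\cL\coloneqq D-W$, so that $L_\pm=\Pi_\pm\cL$, and put $\gamma(f)\coloneqq\oint Wf=-Q(f,1)$. A holomorphic $F\in\cT$ which vanishes at both ends has $\oint F=0$. This gives $Q(L_+f,g)=\oint(L_-g)^\dag L_+f=Q(f,L_-g)$. Together with \eqref{eq:Pi}, we obtain
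\begin{gather}
L_+-L_-=\frac{\ii}{2\delta}\gamma,\qquad Q(L_+f,g)=Q(f,L_-g),\qquad \im Q(L_\pm f,f)=\mp\frac{|\gamma(f)|^2}{4\delta},\label{eq:adjoint}\\
Q(f,K_w)=4\ii\delta\,(L_+f)(w),\qquad Q(f,K_w-2)=4\ii\delta\,(L_-f)(w),\label{eq:kernel}
\end{gather}
where $K_w(z)\coloneqq1+\coth\nu(z-\bar w)$ and $w\in\Sigma$.

The \emph{parity} map $W(z)\mapsto-W(\ii\delta-z)$ preserves \eqref{eq:W} and $Q$, and it exchanges $L_\pm$ with $-L_\mp$. So each statement about $L_+$ has a mirror statement about $L_-$.

The second structure lives on $L^2(\Gamma,\ee^{2\nu x}\dd x)$. After multiplication by $\ee^{\nu z}$, the operator $D$ becomes $D+\ii\nu$, and $\Pi_+$ has the symbol
\[
\frac1{2\cosh\delta k}\begin{pmatrix}\ee^{\delta k}&1\\1&\ee^{-\delta k}\end{pmatrix}.
\]
Thus $\Pi_+$ is the orthogonal projection onto a Hilbert space $\cH$ of functions holomorphic in $\Sigma$, and
\begin{equation}\label{eq:H}
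L_+-\ii\nu\ \text{ is self-adjoint on }\cH,\qquad |f(w)|\lesssim\ee^{-\nu\re w}\|f\|_{\cH}\ \text{ on the midline}.
\end{equation}

\subsection{Local solutions}
Local well-posedness follows from Kato's energy method \cite{Kato}, as for the spin BO equation in \cite{Gspin}. Indeed, $\Lambda$ equals $\pm D\coth\delta D$ up to a smoothing operator. On Hermitian matrices, $F\mapsto\{W,F\}$ is symmetric and $F\mapsto\ii[W,F]$ is skew. The commutator of $\Lambda$ with $W$ has norm $O(\|W\|_{H^2})$ on $L^2$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\|W\|_{H^m}^2\lesssim(1+\|W\|_{H^2})\|W\|_{H^m}^2\qquad(m\geq2),
\]
and differences of solutions obey a similar bound in $L^2$. Since $\hat\Lambda$ is smooth, $x^aW$ obeys such an estimate too, with sources bounded by Sobolev norms of $x^{a'}W$ for $a'<a$. So Schwartz data have a unique Schwartz solution, which continues as long as $\|W\|_{H^2}$ is bounded.

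\subsection{Lax pair}
Let $W(t)$ be such a solution, and define
\[
H_+\coloneqq\ii\big(-D^2+2(D\Wh)\big),\qquad H_-\coloneqq\ii\big(-D^2-2(D\Wh^\dag)\big),\qquad P\coloneqq H_++2\ii DL_+.
\]
Note that $DL_+=DL_-$ and $P1=0$. We call $f(t)\in\cD$ \emph{transported} if $f_t=Pf$.

\begin{proposition}\label{prop:lax}
We have $\partial_tL_\pm=[P,L_\pm]$, and $Q(f,g)$ is conserved for transported $f$ and $g$. The operator $P-\ii L_+^2$ generates invertible operators $\cU(t)$ on $\cD$ which are unitary on $\cH$ and satisfy $L_+(t)\cU(t)=\cU(t)L_+(0)$.
\end{proposition}

\begin{proof}
Since $\Lambda W=D\Wh-D\Wh^\dag$, expanding the products gives
\[
H_-\cL-\cL H_+=-\partial_x(\Lambda W-W^2)+\ii[W,\Lambda W]=\cL_t.
\]
The formal adjoint of $H_+$ is $-H_-$, so $(\partial_tQ)(f,g)=-Q(H_+f,g)-Q(f,H_+g)$. Moreover, $Q(DL_+f,g)=\oint(L_+g)^\dag DL_+f$ is Hermitian in $f$ and $g$. This proves the conservation of $Q$.

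The operator $H_-$ preserves antiholomorphic functions, and $H_-=H_+-2\ii(DW)$. Also, $[D,L_\pm]=-\Pi_\pm(DW)$. Applying $\Pi_\pm$ to the identity above therefore gives
\[
\partial_tL_\pm=[H_+,L_\pm]+2\ii[D,L_\pm]L_\pm=[P,L_\pm].
\]
Finally, $P-\ii L_+^2=\ii\Pi_+(\Lambda W)-\ii(\Pi_+W)^2$. This operator is bounded in each norm $\|f\|_{L^\infty}+\|\langle x\rangle^mf'\|_{H^m}$, and it is bounded and skew-adjoint on $\cH$.
\end{proof}

Polynomials in $L_\pm$, and the resolvents $R_\pm(E)\coloneqq(L_\pm-E)^{-1}$, map transported functions to transported functions. Constants are transported, so $\oint W$ and all $Q(L_+^j1)$ are conserved, as is $\gamma(f)$ for transported $f$. By \eqref{eq:adjoint} and induction, a transported $f$ and a polynomial $p$ satisfy
\begin{equation}\label{eq:convert}
p(L_-)f=p(L_+)f+\sum_{j<\deg p}(L_+^j1)\,c_j\qquad\text{with time-independent }c_j.
\end{equation}

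\section{Eigenvalues and negative squares}\label{sec:spectral}
In this section $W$ is a Hermitian Schwartz function. The form $\oint f^\dag Wf$ is compact relative to $\Dir(f)+|f(\ii\delta/2)|^2$, so $N<\infty$. Since $Q(\ee^{-\epsilon z^2}f)\to Q(f)$ as $\epsilon\to0$, the form has $N$ negative squares on $\cD_\pm$ as well. We write $C_h$ for a continuous seminorm of $h\in\cD_+$.

We need two lemmas, both proved in Appendix~\ref{app}. The first is a version of Pontryagin's invariant subspace theorem; see \cite{AI}.

\begin{lemma}\label{lem:pontryagin}
Let $Q$ be a Hermitian form with at most $N$ negative squares on a vector space, and let $S$ be a linear operator on this space with $\im Q(Sf,f)\leq0$ for all $f$. Then there is a nonzero polynomial $p$ of degree at most $N$ with $Q(p(S)f)\geq0$ for all $f$.
\end{lemma}

\begin{lemma}\label{lem:resolvent}
\begin{enumerate}
\item[(a)] The resolvent $R_+(E)$ on $\cD$ is meromorphic in $\C\setminus\R$, with principal parts of finite rank. All eigenvalues of $W$ satisfy $0<\im E\leq\nu$.
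\item[(b)] For $h\in\cD_+$ and $\im E<0$, we have $\|\langle x\rangle^{-2}R_+(E)h\|_{L^\infty}\leq C_h$.
\item[(c)] Let $\rho>2\nu$ be large, and let $\cC$ be the positively oriented boundary of the strip $-1<\im E<\rho$. On $\cC$, each seminorm of $R_+(E)$ grows at most polynomially. If $h=O(\ee^{-2\nu x})$ and $E\in\cC$, then $R_+(E)h$ is also given by the resolvent on $\cH$.
\item[(d)] If $0<\sigma<\min(\im E,2\nu)$, then $D-\Pi_+W$ on $L^2(\Gamma,\ee^{2\sigma x}\dd x)$ has the same root space at $E$ as $L_+$ on $\cD_+$.
\end{enumerate}
\end{lemma}

Let $\cN_\pm$ be the sum of the root spaces of $L_\pm$ on $\cD_\pm$.

\begin{proposition}\label{prop:levinson}
The form $Q$ is negative definite on $\cN_\pm$, and $\dim\cN_\pm=N$. If $q(E)=\prod_j(E-E_j)$ is the characteristic polynomial of $L_+$ on $\cN_+$, then $\bar q$ is that of $L_-$ on $\cN_-$.
\end{proposition}

\begin{proof}
Let $f\in\cN_+$. Then $\ee^{\ii\tau L_+}f\to0$ as $\tau\to+\infty$, so \eqref{eq:adjoint} gives
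\[
Q(f)=-\frac1{2\delta}\int_0^\infty|\gamma(\ee^{\ii\tau L_+}f)|^2\dd\tau.
\]
If this vanishes, then $L_+^jf=L_-^jf$ for all $j$. The resolvent of $L_-$ has no poles in the upper half-plane, so $f=0$. Thus $\cN_+$ is negative definite and $\dim\cN_+\leq N$.

For $f=R_+(E)h$, \eqref{eq:adjoint} gives
\begin{equation}\label{eq:energy}
\im E\;Q(f)=-\frac{|\gamma(f)|^2}{4\delta}-\im Q(h,f).
\end{equation}
By Lemma~\ref{lem:resolvent}(b), the right-hand side is bounded for $\im E<0$ and fixed $h\in\cD_+$.

Lemma~\ref{lem:pontryagin} provides $p\neq0$ such that $Q\geq0$ on $p(L_+)\cD_+$. Suppose that $p(E)=(E-k)p_1(E)$ with $k$ real, and let $h_1=p_1(L_+)h$. Then
\[
0\leq Q\big(p(L_+)R_+(k-\ii\epsilon)h\big)=Q\big(h_1-\ii\epsilon R_+(k-\ii\epsilon)h_1\big)\longrightarrow Q(h_1)\qquad(\epsilon\downarrow0).
\]
So we may assume that $p$ has no real zeros. Then $p(L_+)\cD_+$ contains the kernel in $\cD_+$ of the Riesz projection onto $\cN_+$. Hence $N\leq\dim\cN_+$.

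The statements for $L_-$ follow by parity. By \eqref{eq:adjoint}, the Riesz projections of $L_+$ at $E$ and of $L_-$ at $\bar E$ are $Q$-adjoint. Their ranges are definite, so their ranks are equal.
\end{proof}

Since $\cN_\pm$ is a maximal negative subspace, $Q\geq0$ on its $Q$-orthogonal complement. By \eqref{eq:adjoint},
\begin{equation}\label{eq:positive}
q(L_+)\cD\perp\cN_-,\qquad\bar q(L_-)\cD\perp\cN_+.
\end{equation}
Let $f_\pm$ be the $Q$-orthogonal projection of $f$ onto $\cN_\pm$, and put $\|f\|_\pm^2\coloneqq Q(f)-2Q(f_\pm)$. These are two equivalent seminorms, and $|Q(f,g)|\leq\|f\|_\pm\|g\|_\pm$. We claim that
\begin{equation}\label{eq:resbound}
|q(E)|\,\|R_+(E)h\|_\pm\leq C_h\langle E\rangle^N\big(1+|\im E|^{-1}\big)\qquad(h\in\cD_+,\ E\notin\R).
\end{equation}
For $\im E<0$ this follows from \eqref{eq:energy} and Lemma~\ref{lem:resolvent}(b). For $\im E>0$, \eqref{eq:energy} and \eqref{eq:positive} give $\|R_+(E)q(L_+)h\|_-\leq\|q(L_+)h\|_-/\im E$. It remains to note that $R_+(E)(q(L_+)-q(E))$ is a polynomial in $E$ and $L_+$.

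Along a solution, $q$ and $N$ are conserved by Proposition~\ref{prop:lax}. The functions $\cU(t)\ee^{\ii tL_+(0)^2}f$ with $f\in\cN_+(0)$ are transported, so $\cN_+$ has a transported basis. By parity, so does $\cN_-$. Hence $\|f(t)\|_\pm$ is constant for every transported $f$.

\section{Uniform bounds}\label{sec:bounds}
From now on, $W(t)$ is a Schwartz solution on its maximal interval of existence. Implicit constants may depend on $W(0)$ but not on $t$.

\begin{lemma}\label{lem:mass}
Every smooth scalar function $\phi$ on $\overline\Sigma$ with boundary values in $\cT$ satisfies
\[
\Big|\oint W\phi\Big|\lesssim\|\phi\|_{L^\infty}+\|\nabla\phi\|_{L^2(\Sigma)}.
\]
\end{lemma}

\begin{proof}
The function $X=\ee^{2\nu z}$ maps $\Sigma$ onto the upper half-plane and is real on $\Gamma$. Let $\cD_{\mathrm e}$ consist of those $f$ with $X^jf\in\cD$ for all integers $j$. On this space, $\im Q(Xf,f)=-\nu\|f\|_\cH^2$. By Lemma~\ref{lem:pontryagin}, $Q\geq0$ on $p(X)\cD_{\mathrm e}$ for some $p\neq0$ of degree at most $N$. Let $\theta$ be the product of $(X-a)/(X-\bar a)$ over the zeros $a$ of $p$ with $\im a>0$. We claim that
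\begin{equation}\label{eq:blaschke}
Q(\theta f)\geq0\qquad(f\in\cD).
\end{equation}

Factors $X-a$ with $\im a<0$ or $a=0$ are invertible on $\cD_{\mathrm e}$. For real $a\neq0$, consider the functions $(X-a)/(X-a+\ii\epsilon)$. They are bounded by $1$, tend to $1$ almost everywhere as $\epsilon\downarrow0$, and all have the same Dirichlet integral. By Mazur's lemma, suitable convex combinations have Dirichlet integral tending to $0$. Multiplying $f$ by powers of these combinations proves \eqref{eq:blaschke} on $\cD_{\mathrm e}$. The cutoff $\ee^{-\epsilon z^2}$ extends it to $\cD$.

Now let $\phi$ be real, and put $c=2(\|\phi\|_{L^\infty}+\|\nabla\phi\|_{L^2})$. Write $\log(c+\phi)=h+\bar h$ on $\Gamma$ with $h$ holomorphic, and put $g=\ee^h$. Then $|g|^2=c+\phi$ on $\Gamma$. The Dirichlet principle gives $4\iint|h'|^2\leq1$, so $\Dir(g)\leq c$. The function $\mu=D\theta/\theta$ is real on $\Gamma$, and $\|\mu\|_{L^1(\Gamma)}\leq2\pi N$. For a unit vector $e$, \eqref{eq:blaschke} gives
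\[
0\leq Q(\theta ge)=\Dir(g)+\oint(\mu-e^\dag We)(c+\phi).
\]
Since $N$ and $\oint W$ are conserved, $\oint e^\dag We\,\phi\lesssim c$. Replace $\phi$ by $-\phi$ and polarize in $e$.
\end{proof}

In particular,
\begin{equation}\label{eq:form}
\Big|\oint f^\dag Wf\Big|\lesssim\|f\|_{L^\infty}\big(\|f\|_{L^\infty}+\Dir(f)^{1/2}\big).
\end{equation}
For $\lambda\geq1$ and $m\geq1$, we introduce the scaled norms
\begin{align*}
|W|_{m,\lambda}&\coloneqq\sum_{j=0}^m\lambda^{-1/2-j}\|\partial_x^jW\|_{L^2(\Gamma)},\\
\|f\|_{m,\lambda}&\coloneqq\|f\|_{L^\infty}+\Dir(f)^{1/2}+\sum_{j=1}^m\lambda^{1/2-j}\|\partial_x^jf\|_{L^2(\Gamma)}.
\end{align*}
If $|W|_{m,\lambda}\lesssim1$, then
\begin{equation}\label{eq:Lbound}
\|Df\|_{m,\lambda}\lesssim\lambda\|f\|_{m+1,\lambda},\qquad\|\Pi_\pm(Wf)\|_{m,\lambda}\lesssim\lambda\|f\|_{m,\lambda}.
\end{equation}
Indeed, $\partial_x\Pi_\pm$ is a multiplier of order one, and $\Dir(\Pi_\pm\phi)\lesssim\|\phi\|_{H^{1/2}}^2$. The supremum of the first term in \eqref{eq:Pi0} is controlled by the Gagliardo-Nirenberg inequality. For $\phi=Wf$, the integral term in \eqref{eq:Pi0} is $O(\|f\|_{L^\infty}+\Dir(f)^{1/2})$ by Lemma~\ref{lem:mass}.

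\begin{proposition}\label{prop:bounds}
For every $m$, the norm $\|W(t)\|_{H^m}$ is bounded. In particular, the solution is global.
\end{proposition}

\begin{proof}
Let $m\geq2N+2$, and suppose that $\|W(t_n)\|_{H^m}\to\infty$. Choose $\lambda=\lambda_n\to\infty$ with $|W(t_n)|_{m,\lambda}=1$. We suppress $n$ and put $f_j=L_+^j1$, so that $f_1=-\Wh$. By \eqref{eq:Lbound}, $\|f_j\|_{m+1-j,\lambda}\lesssim\lambda^j$ for $1\leq j\leq m$.

\emph{Step 1: $W$ concentrates at scale $1/\lambda$.} We have $f_{m+1}=-D^m\Wh+g$, where
\[
g=-\sum_{j=1}^mD^{m-j}\Pi_+(Wf_j),\qquad\|g\|_{1,\lambda}\lesssim\lambda^{m+1}.
\]
The quantity $Q(f_{m+1})$ is conserved. In its potential term, we estimate $\oint g^\dag Wg$ by \eqref{eq:form} and the terms containing $D^m\Wh$ by H\"older's inequality. This gives $\Dir(D^m\Wh)\lesssim\lambda^{2m+2}$, and so $\|\partial_x^mW\|_{H^{1/2}}\lesssim\lambda^{m+1}$. Since $|W|_{m,\lambda}=1$, interpolation yields $\|W\|_{L^2}^2\gtrsim\lambda$.

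Apply Lemma~\ref{lem:mass} to the harmonic extensions of the entries of $(W_0,-W_1)$. This gives
\[
\|W\|_{L^2}^2\lesssim\|W\|_{L^\infty}+\|W\|_{H^{1/2}}\lesssim\|\Wh\|_{L^\infty}+\|W\|_{L^2}+\Dir(\Wh)^{1/2}.
\]
The conservation of $Q(f_1)$ and \eqref{eq:form} give $\Dir(\Wh)\lesssim1+\|\Wh\|_{L^\infty}^2$. We conclude that $|\Wh|\gtrsim\lambda$ at some point of $\Gamma$. By parity we may assume that this is a point $x_n\in\Gamma_0$.

\emph{Step 2: $f_{2N+2}$ is smaller than its natural size.} Fix $\zeta$ with $\im\zeta>0$, and put
\[
w=x_n+\zeta/\lambda,\qquad u=q(L_+)L_+1,\qquad\psi=q(L_+)(K_w-2).
\]
Then $Q(u)$ is conserved, and $\|\psi\|_{1,\lambda}\lesssim\lambda^{N+1}$. By \eqref{eq:positive}, the Cauchy-Schwarz inequality applies to $u$ and $\psi$. Thus \eqref{eq:kernel} and \eqref{eq:form} give
\[
4\delta\,\big|(L_-\bar q(L_-)u)(w)\big|=|Q(u,\psi)|\lesssim\lambda^{N+1}.
\]
By \eqref{eq:convert}, it follows that $|f_{2N+2}(w)|\lesssim\lambda^{2N+1}$.

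\emph{Step 3: the limit.} Along a subsequence, $\lambda^{-1}W_0(x_n+\cdot/\lambda)\to v\in H^m(\R)$ locally uniformly. Likewise $\lambda^{-j}f_j(x_n+\cdot/\lambda)\to F_j$ for $j\leq2N+2$, where $F_j$ is bounded and holomorphic in the upper half-plane. By Steps 1 and 2, $F_1\neq0$ and $F_{2N+2}=0$.

The integral term in \eqref{eq:Pi0} disappears in the limit, and $n(\lambda D)$ converges strongly to the projection $\Pi_0$ onto positive frequencies. Hence
\[
F_1=-\Pi_0v,\qquad F_{j+1}=DF_j-\Pi_0(vF_j).
\]
This recursion operator is symmetric on $H^1\cap\Pi_0L^2$, so $\|F_j\|_{L^2}^2=\langle F_{j-1},F_{j+1}\rangle$ for $j\geq2$. Therefore $F_2=0$, that is, $k\hat F_1(k)=\widehat{vF_1}(k)$ for $k>0$. As $k\downarrow0$, the right-hand side tends to $\int vF_1=-\int F_1^\dag F_1\neq0$. This contradicts $\hat F_1\in L^2$.
\end{proof}

We can now use \eqref{eq:Lbound} with $\lambda=1$, uniformly in time.

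\begin{lemma}\label{lem:point}
If $f$ is transported and $w$ lies on the midline, then $|(L_+f)(t,w)|\lesssim\|f(0)\|_+$, uniformly in $t$ and $w$.
\end{lemma}

\begin{proof}
By \eqref{eq:kernel}, it suffices to bound $\|K_w\|_+$. Since $Q(K_w)$ is bounded, it suffices to bound $(L_+f)(w)$ for $f$ in a transported basis of $\cN_+$. For such $f$, \eqref{eq:kernel} and \eqref{eq:positive} give
\[
4\delta\,\big|(L_-\bar q(L_-)f)(w)\big|=\big|Q\big(f,q(L_+)(K_w-2)\big)\big|\leq\|f\|_-\,Q\big(q(L_+)(K_w-2)\big)^{1/2}\lesssim1.
\]
By \eqref{eq:convert}, $(L_+\bar q(L_+)f)(w)$ is bounded. In the transported basis, $\bar q(L_+)$ acts on $\cN_+$ by a constant invertible matrix. The lemma follows.
\end{proof}

\section{Limits in moving frames}\label{sec:limits}

\subsection{Jost functions}
We define
\[
A_\pm(t,z,E)\coloneqq1-R_\pm(E)L_\pm1=-E\,R_\pm(E)1.
\]
Then $(\cL-E)A_\pm$ is antiholomorphic, and $A_\pm\to1$ as $\re z\to\pm\infty$. We enlarge $\rho$ if necessary. By \eqref{eq:Lbound} and a Neumann series, $\|A_\pm-1\|_{1,1}\lesssim|\im E|^{-1}$ for $|\im E|\geq\rho$. For such $E$, the equation then bounds every $\|A_\pm\|_{m,1}$ uniformly in $t$.

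\begin{lemma}\label{lem:jost}
Uniformly in $t$ and in $w$ on the midline,
\begin{equation}\label{eq:Abound}
|Eq(E)A_+(t,w,E)|\lesssim\langle E\rangle^{N+1}\big(1+|\im E|^{-1}\big).
\end{equation}
For each bounded interval $I$ and all small $\sigma>0$, we also have
\begin{equation}\label{eq:AL2}
\int_I|A_+(t,w,k+\ii\sigma)|^2\dd k\leq C_I.
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:EA}
EA_+=E+L_+1-L_+R_+(E)L_+1.
\end{equation}
So \eqref{eq:Abound} follows from Lemma~\ref{lem:point} and from \eqref{eq:resbound} at $t=0$.

Let $\im E>0$, let $\psi$ be a column of $\bar q(L_-)K_w$, and put $g=R_-(\bar E)\psi$. Since $1-A_+=L_+R_+(E)1$, \eqref{eq:adjoint} and \eqref{eq:kernel} show that the corresponding row of $4\ii\delta\,q(E)(1-A_+(w))$ equals $Q(1,g)=-\gamma(g)^\dag$, up to a polynomial in $E$ with bounded coefficients.

By \eqref{eq:positive}, $g$ has no poles and $Q(g)\geq0$. By \eqref{eq:adjoint},
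\[
\frac{|\gamma(g)|^2}{4\delta}+\im E\;Q(g)=\im Q(\psi,g).
\]
The right-hand side is thus a nonnegative harmonic function of $E$. By Cauchy-Schwarz it is at most $Q(\psi)/\im E$. So its integral over any horizontal line is at most $\pi Q(\psi)\lesssim1$. Since $q$ has no real zeros, \eqref{eq:AL2} follows.
\end{proof}

We also need a Wronskian. Let $f$ and $g$ be holomorphic, and suppose that $\tilde f=(\cL-E)f$ and $\tilde g=(\cL-\bar E)g$ are antiholomorphic. Then $D(g^\dag f)=g^\dag\tilde f-\tilde g^\dag f$ on $\Gamma$. By the Cauchy-Riemann equations,
\begin{equation}\label{eq:flux}
(g^\dag f)_0(x)-(g^\dag f)_1(x)+\int_0^\delta(\tilde g^\dag f+g^\dag\tilde f)(x+\ii y)\dd y
\end{equation}
is independent of $x$. At an end where $f$ and $g$ converge and $W,f',g'$ tend to zero, it tends to $-2\delta E\,g^\dag f$.

By uniqueness, $A_-=A_+a(E)$, where $a(E)$ is the limit of $A_-$ at $+\infty$. Formula \eqref{eq:flux} gives $a(\bar E)^\dag a(E)=1$. Therefore
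\begin{equation}\label{eq:Psi}
A_+(t,z,E)A_+(t,w,\bar E)^\dag=A_-(t,z,E)A_-(t,w,\bar E)^\dag.
\end{equation}

\subsection{Analytic continuation}
Let $t_n\to+\infty$ and $x_n\in\R$. Passing to a subsequence, we may assume that
\[
W(t_n,\cdot+x_n)\to W_\infty,\qquad A_+(t_n,z+x_n,E)\to A(z,E),
\]
and that $A_-$ converges likewise. The convergence is locally uniform with all derivatives for $z\in\overline\Sigma$ and $|\im E|\geq\rho$. By \eqref{eq:Abound} and Vitali's theorem, it holds for all non-real $E\neq E_j$ when $z$ is on the midline. The function $W_\infty$ lies in every $H^m$.

The next proposition is the central step.

\begin{proposition}\label{prop:key}
Suppose that $\liminf x_n/t_n\geq-2k$ with $k\in\R$, and put $q_k(E)\coloneqq\prod_{\re E_j\leq k}(E-E_j)$. Then, for $w$ on the midline, $Eq_k(E)A(w,E)$ extends holomorphically to $\C\setminus(-\infty,k]$.
\end{proposition}

\begin{proof}
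Write $L=L_+(0)$. For entire $\varphi$ with Gaussian decay in horizontal strips, put $\varphi(L)=\frac1{2\pi\ii}\int_\cC\varphi(E)(E-L)^{-1}\dd E$. For a polynomial $p$, $s\in\C$, and $h\in\cD_+$, we define
\begin{gather*}
\varphi_s(E)\coloneqq p(E)\,\ee^{s(E-k)-E^2},\qquad f(t)\coloneqq\cU(t)\,(\ee^{\ii tE^2}\varphi_s)(L)\,h,\\
F_n^{p,h}(s)\coloneqq(L_+f)(t_n,w+x_n).
\end{gather*}
The function $f$ is transported, and $F_n^{p,h}$ is entire.

\emph{Step 1: bounds from the two structures.} By Lemma~\ref{lem:point}, $|F_n^{p,h}(s)|\lesssim\|\varphi_s(L)h\|_+$. So \eqref{eq:resbound} gives
\begin{equation}\label{eq:F1}
|F_n^{p,h}(s)|\lesssim C_h\,\ee^{\rho|\im s|},
\end{equation}
uniformly in $n$ and for $\re s$ in compact sets. If $p=q$ and $s=\ii\tau$, we can move the contour to $\im E=\pm\langle\tau\rangle^{-1}$. This gives
\begin{equation}\label{eq:F2}
|F_n^{q,h}(\ii\tau)|\lesssim C_h\langle\tau\rangle.
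\end{equation}

Suppose now that $h=O(\ee^{-2\nu x})$. By Lemma~\ref{lem:resolvent}(c), $\varphi(L)h$ is then given by the spectral theorem on $\cH$, where the spectrum lies on $\R+\ii\nu$. For $E$ on this line and $s=2\nu t+\ii\tau$,
\[
\big|\ee^{\ii tE^2+s(E-k)}\big|=\ee^{-2\nu tk-\nu\tau}.
\]
Since $\cU(t)$ is unitary on $\cH$, \eqref{eq:H} gives
\begin{equation}\label{eq:F3}
|F_n^{p,h}(2\nu t_n+\ii\tau)|\lesssim\ee^{-\nu(x_n+2kt_n)-\nu\tau}\|h\|_\cH\leq\ee^{o(t_n)-\nu\tau}.
\end{equation}

\emph{Step 2: interpolation.} We apply the three lines theorem to
\[
F_n^{q,h}(s)\,\ee^{-\ii s^2/4t_n}/(1+s)
\]
on the strip $0\leq\re s\leq2\nu t_n$. The Gaussian factor has modulus $1$ on the left edge, and it cancels $\ee^{-\nu\tau}$ on the right edge. So \eqref{eq:F1}--\eqref{eq:F3} give, for $p=q$,
\begin{equation}\label{eq:F4}
|F_n^{p,h}(s)|\lesssim C_h\langle s\rangle\,\ee^{\epsilon_n\re s}\qquad(0\leq\re s\leq2\nu t_n),
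\end{equation}
where $\epsilon_n\to0$ for fixed $h$ and $\im s$.

Next we remove the factors of $q$ with $\re E_j>k$. With $\mu=E_j-k$, we have $(\partial_s-\mu)F_n^{p,h}=F_n^{(E-E_j)p,h}$. Hence, with $s_1=2\nu t_n+\ii\im s$,
\[
F_n^{p,h}(s)=\ee^{-\mu(s_1-s)}F_n^{p,h}(s_1)-\int_s^{s_1}\ee^{-\mu(s'-s)}F_n^{(E-E_j)p,h}(s')\dd s'.
\]
Since $\re\mu>0$, this formula and \eqref{eq:F3} pass \eqref{eq:F4} from $(E-E_j)p$ to $p$, for large $n$ and with a new $\epsilon_n$. So \eqref{eq:F4} holds for $p=q_k$, and
\begin{equation}\label{eq:F5}
\limsup_{n\to\infty}|F_n^{q_k,h}(s)|\lesssim C_h\langle s\rangle\qquad(\re s\geq0).
\end{equation}
Any $h\in\cD_+$ is the limit in $\cD_+$ of $h/(1-\ii\epsilon\,\ee^{2\nu z})$ as $\epsilon\downarrow0$. By \eqref{eq:F1}, the bound \eqref{eq:F5} therefore holds for all $h\in\cD_+$.

\emph{Step 3: conclusion.} Take $h=L1$ and $p=q_k$. Since $L_+(t)1$ is transported, $g(t)=\cU(t)^{-1}L_+(t)1$ solves $g_t=\ii L^2g$. Differentiation shows that $(\ee^{-\ii tE^2}\varphi)(L)g(t)$ is constant for every admissible $\varphi$. Hence
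\[
f(t)=\cU(t)\varphi_s(L)g(t)=\varphi_s(L_+(t))\,L_+(t)1.
\]
By \eqref{eq:EA} and \eqref{eq:Abound}, $F_n^{q_k,h}(s)$ converges to
\[
F(s)=\frac1{2\pi\ii}\int_\cC\ee^{s(E-k)}\beta(E)\dd E,\qquad\beta(E)\coloneqq\ee^{-E^2}Eq_k(E)A(w,E).
\]
By \eqref{eq:F5}, $F$ is polynomially bounded in $\re s\geq0$. So the integrals $\int\ee^{-s(\zeta-k)}F(s)\dd s$ along rays in this half-plane define a single holomorphic function $\tilde\beta(\zeta)$ on $\C\setminus(-\infty,k]$.

For $\zeta$ outside $\cC$, integration along an imaginary half-axis gives
\[
\tilde\beta(\zeta)=\frac1{2\pi\ii}\int_\cC\frac{\beta(E)}{\zeta-E}\dd E.
\]
Moving $\cC$ outward past $\zeta$ shows that $\tilde\beta-\beta$ extends to an entire function. This proves the proposition.
\end{proof}

\subsection{Identification of the limit}

\begin{proposition}\label{prop:limit}
Suppose that $x_n/t_n\to-2k\in[-\infty,\infty]$. Then $W_\infty$ is a multi-breather, and each of its eigenvalues is one of the $E_j$ with $\re E_j=k$.
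\end{proposition}

\begin{proof}
\emph{Step 1: a rational function.} For $z$ and $w$ on the midline, let $\Psi(z,w,E)$ be the limit of \eqref{eq:Psi} at $(t_n,z+x_n,w+x_n)$. Suppose first that $k$ is finite. Apply Proposition~\ref{prop:key} to the left-hand side of \eqref{eq:Psi}, and its mirror statement to the right-hand side. It follows that
\[
E^2(E-k)^2\prod_{\re E_j=k}(E-E_j)(E-\bar E_j)\;\Psi(z,w,E)
\]
is holomorphic in $\C\setminus\{k\}$.

By \eqref{eq:Abound}, $E^2q\bar q\Psi$ is bounded by $\langle E\rangle^{2N+2}(1+|\im E|^{-2})$. Multiply it by $((E-k)^2-r^2)^2$ and use Cauchy's estimates on the circles $|E-k|=r$, for small and for large $r$. This shows that the displayed function is a polynomial of bounded degree.

If $k$ is infinite, we may assume by parity that $x_n/t_n\to+\infty$. Then Proposition~\ref{prop:key} applies with every real number in place of $k$, and $E^2\Psi$ is a polynomial.

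For real nonzero $E>k$, we have $\Psi(w,w,E)=A(w,E)A(w,E)^\dag$. By \eqref{eq:AL2} and Fatou's lemma, this is integrable on bounded subintervals of $(k,\infty)$. The mirror statement holds to the left of $k$. Hence $\Psi(w,w,\cdot)$ has no real poles.

\emph{Step 2: a finite-dimensional space.} Let $\cV$ be the span of the columns of $A(\cdot,E)$ for $|\im E|\geq\rho$. For such $E$, the matrix $A(w,\bar E)$ is invertible. So $\cV$ is finite-dimensional by Step 1. It contains the constants, because $A\to1$ as $\im E\to\infty$. Its elements are bounded and have derivatives in every $H^m$.

We show that a column $f$ of $A(\cdot,E)$ has a limit at $+\infty$. Put $\phi=W_\infty f$. Since $(D-E)f-\phi$ is antiholomorphic, and $\phi$ and all derivatives tend to zero, Cauchy's theorem gives
\[
2\ii\delta E\,\big(f(x')-f(x)\big)=\int_x^{x'}(\phi_0-\phi_1)+o(1)\qquad(x,x'\to+\infty).
\]
Suppose that the improper integral does not converge. Since $\phi\to0$, we can then find cutoffs $0\leq\chi_i\leq1$ with disjoint compact supports, such that $\sum_i\|\chi_i'\|_{L^2}^2\leq1$ and one component of $\oint\chi_i\phi$ has modulus at least $c>0$. Lemma~\ref{lem:mass} passes to $W_\infty$ for compactly supported test functions. Testing it with $f\sum_{i\leq l}\epsilon_i\chi_i$, for suitable unimodular $\epsilon_i$, gives a contradiction as $l\to\infty$.

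Thus $\cV=\C^d\oplus\cV_+$, where the elements of $\cV_+$ vanish at $+\infty$. Define $L_\infty\colon\cV\to\cV_+$ by requiring $(D-W_\infty)f-L_\infty f$ to be antiholomorphic, and put
\[
A_\infty(\cdot,E)\coloneqq1-(L_\infty|_{\cV_+}-E)^{-1}L_\infty1.
\]
Away from the eigenvalues, $A=A_\infty\Delta(E)$, where $\Delta(E)$ is the limit of $A$ at $+\infty$. The expression \eqref{eq:flux} for $A_+(E)$ and $A_+(\bar E)$ equals $-2\delta E$. We let $n\to\infty$ and then $x\to+\infty$, and find $\Delta(\bar E)^\dag\Delta(E)=1$. Hence
\[
\Psi(z,w,E)=A_\infty(z,E)A_\infty(w,\bar E)^\dag.
\]

The space $\cV_+$ is spanned by the columns of $L_\infty^j1$, $j\geq1$. So every eigenvalue of $L_\infty|_{\cV_+}$ is a pole of $A_\infty$. Taking $z=w$, we see from Step 1 that no eigenvalue is real. Letting $w\to+\infty$, we see that each is one of the $E_j$ or $\bar E_j$ with $\re E_j=k$. In particular, $W_\infty=0$ if $k$ is infinite.

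\emph{Step 3: decay.} Let the columns of $\Phi$ be a basis of $\cV_+$, and write $L_\infty\Phi=\Phi\mE$ and $L_\infty1=-\Phi\mC$. Then $W_\infty=\Phi\mC+(\Phi\mC)^\dag$, so $\phi=W_\infty\Phi$ is quadratic in $\Phi$ and $\Phi^\dag$. We have $D\Phi'-\Phi'\mE=\partial_x\Pi_+\phi$, and $\mE$ has no real eigenvalue. By \eqref{eq:Pi0}, $\Phi'$ is therefore obtained from $\phi'$ and $\phi_0-\phi_1$ by convolution with kernels that are integrable against an exponential weight. Moreover,
\[
|\phi'|+|\phi_0-\phi_1|\leq\epsilon(x)\sup_{0\leq y\leq\delta}|\Phi'(x+\ii y)|,
\]
where $\epsilon$ is bounded and tends to $0$ at $+\infty$.

For small $\sigma>0$, put $S_R=\sup_{\overline\Sigma}\min(\ee^{\sigma x},\ee^{\sigma R})|\Phi'|$. By the Poisson formula, this supremum is controlled by the one over $\Gamma$. We obtain $S_R\leq\frac12S_R+C$, uniformly in $R$. So $W_\infty$ decays exponentially at $+\infty$, and by parity also at $-\infty$. Its derivatives decay by interpolation.

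Thus $W_\infty$ is a Schwartz function and a multi-breather. By Proposition~\ref{prop:breathers}, its eigenvalues are those of $\mE$. By Lemma~\ref{lem:resolvent}(a), they lie in the upper half-plane.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Part (i) is Proposition~\ref{prop:bounds}, and part (ii) was proved in Section~\ref{sec:spectral}. For (iii), note first that if $N=0$, then every limit $W_\infty$ is zero by Proposition~\ref{prop:limit}, and \eqref{eq:resolution} holds with $M=0$. So let $N\geq1$ and fix $0<\sigma<\min_j\im E_j$. We work on $L^2(\Gamma,\ee^{2\sigma x}\dd x)$. For $\im E>\sigma$, the operator $G(E)\coloneqq(D-E)^{-1}\Pi_+$ is bounded there and commutes with translations.

We extract profiles in the usual way. If the remainder in \eqref{eq:resolution} does not tend to zero uniformly, let $x_n^{M+1}$ be a point where its modulus is largest. These points move away from the earlier ones. Along a subsequence, $W(t_n,\cdot+x_n^{M+1})$ has a nonzero limit $B^{M+1}$. By Proposition~\ref{prop:limit}, this is a multi-breather with the stated eigenvalues and velocity.

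Each profile $B$ has some $E_j$ as an eigenvalue, so $\|B\|_{L^\infty}\geq\|G(E_j)\|^{-1}$ by Lemma~\ref{lem:resolvent}(d). The profiles are bounded in $H^1$, so their $L^2$ norms are bounded below. Since $W(t_n)$ is bounded in $L^2$, the extraction stops. This proves \eqref{eq:resolution} for $m=0$, and interpolation gives it for all $m$.

It remains to count eigenvalues. We use the theorem of Gohberg and Sigal \cite{GS}. Let $K(E)$ be a holomorphic family of compact operators on a closed disc, with $1-K$ invertible on the boundary. Then the total algebraic multiplicity of the non-invertible points of $1-K$ is additive under products. It is also unchanged by adding a holomorphic compact family $K_1$ with $\|(1-K)^{-1}K_1\|<1$ on the boundary.

Put $B_n^i=B^i(\cdot-x_n^i)$. Since $B^iG(E)$ is compact and the profiles separate, $\|B_n^iG(E)B_n^l\|\to0$ for $i\neq l$. Hence
\[
1-G(E)W(t_n)=\prod_{i=1}^M\big(1-G(E)B_n^i\big)+o(1)
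\]
in norm, uniformly on a small circle around $E_j$. On this circle the factors have inverses that are bounded uniformly in $n$. By Lemma~\ref{lem:resolvent}(d), the multiplicity of $E_j$ for $W(t_n)$ is therefore the sum of its multiplicities for the $B^i$. This completes the proof.\qed

\medskip
The first statement of Corollary~\ref{cor} is immediate. If the $\re E_j$ are distinct, then each profile has degree one. So for every $\epsilon>0$ and all large $t$ there is a sum of breathers, with maxima within $\epsilon t$ of the stated points, which approximates $W(t)$ to within $\epsilon$. Otherwise some sequence $t_n$ would contradict (iii). This gives the second statement.

\section{Construction of breather solutions}\label{sec:breathers}
We prove Proposition~\ref{prop:breathers}, using only Sections~\ref{sec:lax} and~\ref{sec:spectral}. The reduction to ordinary differential equations is reminiscent of the treatment of BO solitary waves by Amick and Toland \cite{AT}.

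\subsection{Multi-breathers}
Let $\cV_+$ be the span of the columns of $L_+^j1$, $j\geq1$, and suppose that it has dimension $n$. Clearly $\cV_+\subset\cN_+$. Conversely, \eqref{eq:adjoint} gives
\[
R_+(E)f=R_-(E)f-\frac{\ii}{2\delta}\,(R_+(E)1)\,\gamma(R_-(E)f),
\]
and $R_-$ is holomorphic in the upper half-plane. So the principal parts of $R_+$ take values in $\cV_+$, and $\cN_+=\cV_+$.

Let the columns of $\Phi$ be a basis, with $L_+\Phi=\Phi\mE$ and $\Wh=\Phi\mC$. Put $\Theta=\Pi_+(\Phi^\dag\Phi)$, so that $\Theta+\Theta^\dag=\Phi^\dag\Phi$ on $\Gamma$. The eigenvalue equation is the first of the equations
\begin{equation}\label{eq:riccati}
D\Phi=\Phi\mE+\Phi\mC\Phi+\mC^\dag\Theta,\qquad D\Theta=\Theta\mE-\mE^\dag\Theta+\Theta\mC\Phi.
\end{equation}
The second follows by inserting the first into $D(\Phi^\dag\Phi)=\Phi^\dag D\Phi-(D\Phi)^\dag\Phi$ and taking the holomorphic part. Let $Z$ be an invertible solution of $DZ=-(\mE+\mC\Phi)Z$. Then $Y=\Phi Z$ and $J=\Theta Z$ satisfy \eqref{eq:linear}.

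\subsection{One-breather solution}
For $n=1$ we write $\mE=E=k+\ii\kappa$ and normalize $\mC=c^\dag$ with $|c|=1$. We have $J\neq0$, since otherwise $Y=0$. Up to a common factor, the solution of the linear system at $t=0$ is
\begin{equation}\label{eq:ZYJ}
J=\bar E\ee^{-\ii\eta},\qquad Y=b-\ee^{-\ii\eta}c,\qquad EZ=\omega\ee^{-\ii\xi}-c^\dag b+\frac{E}{2\ii\kappa}\ee^{-\ii\eta}.
\end{equation}
For every $t$, these functions satisfy
\[
2\re(\bar JZ)-|Y|^2=2\re(\omega\ee^{2E\im z})-|b|^2.
\]
So the boundary condition in \eqref{eq:linear} is \eqref{eq:omega}. If $\kappa=\nu$, it forces $b=0$ and $\re\omega=0$. Then $\Phi$ is regular in $\overline\Sigma$ and vanishes at $+\infty$ exactly when $\im\omega<0$. If $\kappa<\nu$, then $b=0$ would force $\omega=0$, and $\Phi$ would be a nonzero constant. So $b\neq0$.

Conversely, let $\kappa<\nu$ and $b\neq0$. We show that $Z$ has no zero in $\overline\Sigma$. The function $Z/J$ has nonnegative real part on $\Gamma$, and it is $O(1+\ee^{2\kappa x})$ with $2\kappa<\pi/\delta$. By the Phragm\'en-Lindel\"of principle, its real part is positive in $\Sigma$. At a zero of $Z$ on $\Gamma$ we would have $Y=0$, and hence $DZ=0$. This contradicts Hopf's lemma.

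In both cases, $\Phi=Y/Z$ and $\Theta=J/Z$ vanish at $+\infty$ and satisfy \eqref{eq:riccati}. At $-\infty$ we have $\Phi c^\dag\to-2\ii\kappa\,cc^\dag$. So $W=\Phi c^\dag+c\Phi^\dag$ is Schwartz, and $L_+\Phi=E\Phi$. Finally, $(Y,Z)_t=-\ii D^2(Y,Z)$ gives
\[
\Phi_t=-\ii D^2\Phi+2\ii(D\Phi)(E+c^\dag\Phi)=P\Phi.
\]
Thus $\partial_t\Wh=P\Wh$. This is the holomorphic part of \eqref{eq:W}, and for Hermitian $W$ it is equivalent to \eqref{eq:W}.\qed

\appendix
\section{Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:pontryagin}}
Suppose that $Q(f,\cdot)=0$. The semidefinite form $\im Q(S\cdot,\cdot)$ then vanishes at $f$, so $Q(Sf,g)=Q(f,Sg)=0$ for all $g$. We may therefore pass to the quotient and assume that $Q$ is nondegenerate.

The unit sphere of polynomials of degree at most $N$ is compact. So it suffices to find $p$ for finitely many vectors $f_i$. Choose a finite-dimensional nondegenerate subspace containing $S^jf_i$ for $j\leq N$, and replace $S$ by its $Q$-orthogonal compression to this subspace. This does not change $p(S)f_i$. By a small perturbation, and compactness again, we may assume that $\im Q(Sf,f)<0$ for $f\neq0$.

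Now $S$ has no real eigenvalue, and $Q(\ee^{\ii\tau S}f)$ increases strictly with $\tau$. Letting $\tau\to\pm\infty$, we see that $Q$ is negative on the spectral subspace of the upper half-plane and positive on that of the lower half-plane. The characteristic polynomial of $S$ on the first subspace has the required property.\qed

\subsection{Proof of Lemma~\ref{lem:resolvent}}
With $G(E)=(D-E)^{-1}\Pi_+$, the equation $(L_+-E)f=h$ reads
\begin{equation}\label{eq:fredholm}
(1-G(E)W)f=(D-E)^{-1}h.
\end{equation}
For real $E$, the inverse of $D-E$ is taken by integrating from $+\infty$. The operator $G(E)$ is a convolution with symbol $\hat\Pi(k)/(k-E)$, where the Fourier integral passes above the real poles. The poles of $\hat\Pi$ are at $2\ii\nu\mathbb Z$. So the kernel is locally square integrable and is $O(|x|)$ at $-\infty$. At $+\infty$ it decays at every exponential rate below $\sigma_E$, where $\sigma_E=2\nu$ for $\im E\leq0$ and $\sigma_E=\min(2\nu,\im E)$ otherwise.

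Let $\cY_\sigma$ be the Banach space of continuous $f$ on $\Gamma$ such that $(1+\ee^{\sigma x})\langle x\rangle^{-2}f\to0$ at infinity. For $0\leq\sigma<\sigma_E$, the operator $G(E)W$ is compact on $\cY_\sigma$. We use the following fact. If $K$ is compact on two Banach spaces $\cY\subset\cY'$, with continuous dense embedding, then
\begin{equation}\label{eq:dense}
f\in\cY'\ \text{ and }\ (1-K)f\in\cY\qquad\text{imply}\qquad f\in\cY.
\end{equation}
Indeed, in passing from $\cY$ to $\cY'$ the kernel can only grow and the cokernel can only shrink, while the index is zero in both spaces.

\emph{Parts (a), (c), and (d).} If $\im E\leq0$ or $\im E>\nu$, take $\sigma\in(\nu,\sigma_E)$. By \eqref{eq:dense}, the kernel of $1-G(E)W$ on $\cY_0$ consists of eigenfunctions of $L_+$ in $\cH$. It is trivial by \eqref{eq:H}. The analytic Fredholm theorem gives meromorphy on $\cY_0$. For non-real $E$, iterating $f=(D-E)^{-1}(h+\Pi_+Wf)$ bounds each seminorm of $f$ in $\cD$, at the cost of powers of $E$ and $|\im E|^{-1}$. This proves (a).

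On $\im E=\rho$ we have $\|G(E)W\|=O(\rho^{-1/2})$ on $\cY_0$, and on $\im E=-1$ we use the uniform bound proved below. This gives the polynomial bounds in (c). The last statement in (c) follows from \eqref{eq:dense}.

For (d), take $\sigma<\sigma'<\sigma_E$. The space $\cY_{\sigma'}$ is dense in both $\cY_0$ and $L^2(\Gamma,\ee^{2\sigma x}\dd x)$. Apply \eqref{eq:dense} to \eqref{eq:fredholm} along each Jordan chain.

\emph{Part (b).} Write $\hat\Pi(k)=M/k+S(k)$, where $M$ is constant and $S$ is smooth and bounded. The function $S$ has limits at $\pm\infty$, and $S'=O(\langle k\rangle^{-2})$. For $\im E\leq0$, we split the symbol of $G(E)$ as
\[
\Big(\frac{M}{k(k-E)}+\frac{S(\re E)}{k-E}\Big)+\frac{S(k)-S(\re E)}{k-E}.
\]
The first part gives a Volterra operator $V(E)$, with kernel supported in $x<x'$ and bounded by $C\langle x-x'\rangle$. By Gr\"onwall's inequality, $(1-V(E)W)^{-1}$ is bounded on $\cY_0$ uniformly in $E$. The second part is continuous in $E$ with values in $L^2(\mathrm dk)$, and it tends to zero there as $|E|\to\infty$.

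So $1-G(E)W$ is norm continuous on the closed lower half-plane, and it has a uniformly bounded inverse for large $|E|$. We showed above that it is invertible at every point of this half-plane. Its inverse is therefore uniformly bounded. For $h\in\cD_+$, the right-hand side of \eqref{eq:fredholm} is bounded in $\cY_0$ by $C_h$. This proves (b).\qed

\begin{thebibliography}{99}
\bibitem{BLLspin} B.~K. Berntson, E. Langmann, and J. Lenells. Spin generalizations of the Benjamin-Ono equation. \emph{Lett. Math. Phys.} 112:50, 2022. arXiv:2201.07269.
\bibitem{BLL20} B.~K. Berntson, E. Langmann, and J. Lenells. Nonchiral intermediate long-wave equation and interedge effects in narrow quantum Hall systems. \emph{Phys. Rev. B} 102:155308, 2020.
\bibitem{BLLell} B.~K. Berntson, E. Langmann, and J. Lenells. Elliptic soliton solutions of the spin non-chiral intermediate long-wave equation. arXiv:2211.13791.
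\bibitem{BLLscalar} B.~K. Berntson, E. Langmann, and J. Lenells. On the non-chiral intermediate long wave equation. arXiv:2005.10781.
\bibitem{Gspin} P. G\'erard. The Lax pair structure for the spin Benjamin-Ono equation. arXiv:2202.08219.
\bibitem{GGM} L. Gassot, P. G\'erard, and P.~D. Miller. A proof of the soliton resolution conjecture for the Benjamin-Ono equation. arXiv:2601.10488.
\bibitem{Gexplicit} P. G\'erard. An explicit formula for the Benjamin-Ono equation. \emph{Tunisian J. Math.} 5:593--603, 2023.
\bibitem{AI} T.~Ya. Azizov and I.~S. Iokhvidov. \emph{Linear Operators in Spaces with an Indefinite Metric}. Wiley, 1989.
\bibitem{BP} H. Bahouri and G. Perelman. Global well-posedness for the derivative nonlinear Schr\"odinger equation. \emph{Invent. Math.} 229:639--688, 2022.
\bibitem{Remling} C. Remling. The absolutely continuous spectrum of Jacobi matrices. \emph{Ann. of Math.} 174:125--171, 2011.
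\bibitem{Kotani} S. Kotani. On limit set of KdV flow: An extension of Remling theorem. arXiv:1304.6785.
\bibitem{Kato} T. Kato. The Cauchy problem for quasi-linear symmetric hyperbolic systems. \emph{Arch. Rational Mech. Anal.} 58:181--205, 1975.
\bibitem{GS} I.~C. Gohberg and E.~I. Sigal. An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e. \emph{Math. USSR Sb.} 13:603--625, 1971.
\bibitem{AT} C.~J. Amick and J.~F. Toland. Uniqueness and related analytic properties for the Benjamin-Ono equation---a nonlinear Neumann problem in the plane. \emph{Acta Math.} 167:107--126, 1991.
\end{thebibliography}

\end{document}
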